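\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\STAT}{\mathrm{STAT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Truthful Combinatorial Auctions with Restricted Complements:\\ From Logarithmic to Log-Star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider truthful welfare maximization in combinatorial auctions where up to $r$ items may complement each other. Abraham, Babaioff, Dughmi, and Roughgarden [EC'12] modeled such bidders by weighted hypergraphs of rank $r$. They gave a polynomial time $r$-approximation algorithm, but their truthful in expectation mechanism guarantees only a ratio of $O(\log^r m)$, where $m$ is the number of items. To our knowledge, no sublogarithmic truthful ratio was known even for $r=2$.

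We close this gap up to a factor of $O(\log r+\log^* m)$. Our mechanism is universally truthful, runs in polynomial time, and has an approximation ratio of $O(r\log r+r\log^* m)$. It builds on an idea of Dobzinski [STOC'16]: a fixed price auction that fails to produce high welfare narrows down the right prices. We show that for hypergraph valuations each such auction shrinks the set of candidate prices exponentially.

We also go below the logarithm for bidders who have both complements and substitutes. For MPH-$r$ valuations we give a universally truthful $O(r^2\log\log m)$-approximation mechanism that uses value and demand queries.
\end{abstract}

\section{Introduction}

One of the main reasons to sell many items in a single auction is that items complement each other. Two spectrum licenses for neighboring regions may be worth more together than apart, and a takeoff slot is of little use without a landing slot. Yet most of what Algorithmic Mechanism Design can say about multi-item auctions concerns bidders who have no complements at all.

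In a \emph{combinatorial auction} a set $M$ of $m$ items is divided among $n$ bidders. Bidder $i$ privately holds a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. We seek disjoint bundles $A_1,\ldots,A_n$ whose \emph{welfare} $\sum_i v_i(A_i)$ is close to the optimum. A mechanism also charges payments, and it is \emph{truthful} if no bidder can gain by misreporting. The VCG mechanism is truthful and optimal, but it has to solve an intractable problem. The question is how close an efficient truthful mechanism can come to an efficient algorithm that ignores incentives.

For submodular and XOS bidders, the ratio of universally truthful mechanisms with demand queries went from $O(\log^2m)$ \cite{DNS06} to $O(\log m)$ \cite{KV12}. Dobzinski \cite{D16} was the first to go below the logarithm. He obtained $O(\sqrt{\log m})$ by learning prices from the outcomes of fixed price auctions. This approach later gave $\mathrm{poly}(\log\log m)$ ratios for XOS bidders \cite{AS19} and for subadditive bidders \cite{AKS21}; see also the recent work \cite{RS26}. All of these valuation classes exclude complements. In this paper we show that price learning works in the presence of complements, and that it works especially well when there are no substitutes.

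\subsection{The Main Result: Hypergraph Valuations}

With unrestricted complements, even algorithms lose a factor polynomial in $m$. Abraham, Babaioff, Dughmi, and Roughgarden \cite{ABDR12} therefore proposed to bound the size of the complements. A \emph{hypergraph valuation of rank $r$} is given by a list of nonempty hyperedges $e\subseteq M$, each of size at most $r$ and weight $w(e)\geq0$. The value of a bundle is
\[
v(X)=\sum_{e\subseteq X}w(e).
\]
Rank $1$ gives the additive valuations. With rank $2$, welfare maximization already contains the multiway cut problem. With rank $r$ it contains $r$-set packing, which is NP-hard to approximate within $\Omega(r/\log r)$ \cite{HSS06}.

The algorithmic problem has a polynomial time $r$-approximation \cite{ABDR12}. Truthful mechanisms have been far behind. The same paper gives a truthful approximation scheme when all valuations are subgraphs of a known graph that excludes a fixed minor. For the general case it gives an $O(\log^rm)$-approximation that is truthful in expectation. Krysta and V\"ocking \cite{KV12} obtain a universally truthful $O(d\log m)$-approximation for bidders who want at most $d$ items. Price updates in their style give $O(r\log m)$ for hypergraph valuations (see Section~\ref{sec:intuition}), and we regard this as the ratio to beat. If the valuations are drawn independently from known distributions, then posted prices achieve $O(r)$ \cite{FGL15}. Without a prior, we know of no efficient truthful mechanism with ratio $o(\log m)$, even for $r=2$.

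We show that truthfulness costs almost nothing as a function of $m$.

\medskip\noindent\textbf{Theorem:} Combinatorial auctions with hypergraph valuations of rank $r$ admit a polynomial time, universally truthful mechanism whose expected welfare is within a factor of $O(r\log r+r\log^*m)$ of the optimum.

\medskip\noindent Here $\log^*m$ is the number of times the logarithm has to be applied to $m$ until the result is at most $1$. By the hardness of set packing, the dependence on $r$ is optimal up to factors that are polylogarithmic in $r$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\subsection{Intuition for the Mechanism}\label{sec:intuition}

In a \emph{fixed price auction} the bidders of some group come one after another, and each buys her favorite bundle of unsold items at posted prices. Suppose that every bidder joins the group with probability $\rho$. We want prices with two properties:
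\begin{enumerate}
\item Every item is sold with probability at most $\frac1{2r}$.
\item Up to a small fraction of the optimum, the sum of all prices is at most $C$ times the welfare.
\end{enumerate}
If the sum of prices is large, the second property says that the welfare is high. If it is small, the first property says that a bidder who joins can cheaply buy half of her optimal value, since each of her hyperedges is intact with probability at least $1/2$. The approximation ratio is thus $O(C+1/\rho)$.

Suppose that every item has $L$ candidate prices, each twice the previous one. Split the bidders into $T$ groups and run an auction for each group. Double the price of an item when it is sold, as in \cite{BGN03,KV12}, and lower it by a factor of $1-\eps$ when it is not. Finally, let one random auction determine the outcome, as in \cite{D16}. If $T=L/\eps$, then each item is sold in an $O(\eps)$ fraction of the auctions, and the second property holds with $C=O(1/\eps)$. With $\eps=\Theta(1/r)$ the ratio is $O(rL)$. Initially we can take $L=O(\log m)$, which gives $O(r\log m)$.

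To do better we need fewer candidate prices. The key idea of \cite{D16} is that an auction whose welfare is low is informative. The proof there is a thought experiment: a bidder who shows up after the auction is over does no better than a participant. Hypergraph valuations are supermodular, and for them the experiment says more. The latecomer demands a \emph{subset} of the bundle she would have bought as a participant. So if the auction has expected welfare $W$, then the bundles that all other bidders still demand have total expected value at most $W/\rho$.

A sample of these bidders now gives each item $j$ a ceiling $\theta_j$ that almost nobody is willing to pay, and $\sum_j\theta_j\le rW/\rho$ in expectation. Adding $\rho\theta_j$ to the price of every item $j$ keeps the second property. Only $\log(1/\rho)$ candidate prices lie between $\rho\theta_j$ and $\theta_j$. Since $1/\rho$ is about $rL$, we have gone from $L$ candidates to about $\log(rL)$. After $\log^*m$ such stages, only $O(\log r+\log\log^*m)$ candidates are left.

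The ceilings stay valid only as long as prices do not fall and sold items do not return. Thus the sales of each stage are final, and its prices serve as a floor for the later stages. The stages have to share the allowed sale probability of $\frac1{2r}$, and this is the source of the term $r\log^*m$.

\subsection{Bidders with Complements and Substitutes}

A valuation is \emph{MPH-$r$} \cite{FFIILS15} if it is the pointwise maximum of finitely many hypergraph valuations of rank $r$. MPH-$1$ is the class XOS, and our interest is in $r\geq2$. These valuations need not have a short description, so we access them by value queries and demand queries. There is an $(r+1)$-approximation algorithm in this model \cite{FFIILS15}.

Ceilings are of no use here, because selling one item may create demand for another. Instead, we speed up the search among all $O(\log m)$ prices. The binary search of \cite{AKS21} is fast enough, but its analysis uses subadditivity to add up items that are attractive in \emph{different} auctions. A hyperedge needs all of its items in the \emph{same} auction. We design a search rule under which each item is unsold and reasonably priced in all but a $\frac1{2r}$ fraction of the auctions.

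\medskip\noindent\textbf{Theorem:} Combinatorial auctions with MPH-$r$ valuations admit a universally truthful mechanism with an expected approximation ratio of $O(r^2\log\log m)$ that makes $O(n)$ value and demand queries.

\subsection{Open Questions}

Our main theorem stops short of a ratio that is independent of $m$. We do not know whether the $\log^*m$ term can be removed, even for $r=2$, or whether the $\log r$ term is necessary. For MPH-$r$ valuations, our bound improves on $O(r\log m)$ only when $r=o(\log m/\log\log m)$. It would be interesting to obtain $O(r\log\log m)$.

\section{Preliminaries}

We assume that $m\ge2$ and $r\le m$. Logarithms are in base $2$. Fix an optimal allocation $(O_1,\ldots,O_n)$ and denote its welfare by $\OPT$. Note that $v_i(M)\le\OPT$ for every $i$. For a vector $p$ indexed by the items, write $p(X)=\sum_{j\in X}p_j$.

\subsection{Valuations and Demand}

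Prices lie in $[0,\infty]$, and a price of $\infty$ marks an item that is unavailable. The \emph{profit} of bidder $i$ from bundle $X$ is $v_i(X)-p(X)$. The next lemma collects standard facts about supermodular functions \cite{T78,P76}. Its proof is in the appendix.

\begin{lemma}\label{lem:demand}
Let $v_i$ be a hypergraph valuation of rank $r$ with weights $w_i$. For every price vector $p$ there is a profit maximizing bundle $D_i(p)$ that is contained in all other profit maximizing bundles, and it can be computed in polynomial time. Define the \emph{bid} of $i$ for item $j$ by
\[
b_{ij}(p)=\sum_{e:\ j\in e\subseteq D_i(p)}w_i(e).
\]
Then for all price vectors $p\le p'$:
\begin{enumerate}
\item[(a)] $D_i(p')\subseteq D_i(p)$.
\item[(b)] If $j\in D_i(p')$, then $p'_j<b_{ij}(p)$.
\item[(c)] $\sum_jb_{ij}(p)\le r\cdot v_i(D_i(p))$.
\end{enumerate}
\end{lemma}

A \emph{fixed price auction} with group $G$ and prices $p$ goes over the bidders of $G$ by increasing index. Each bidder $i$ takes her bundle $D_i$ at the current prices and pays for it. The prices of the items she took then become $\infty$. Profits are nonnegative, so the welfare of the auction is at least its revenue. The welfare is also at least the sum of the profits.

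\subsection{Truthfulness}

\begin{definition}
A deterministic mechanism is \emph{truthful} if reporting her true valuation maximizes each bidder's value minus payment, whatever the others report. A randomized mechanism is \emph{universally truthful} if it is truthful for every outcome of its random coins.
\end{definition}

\section{The Mechanism}\label{sec:mechanism}

The mechanism has $K=\log^*m$ stages. Let
\[
\eps_s=\frac1{16rK},\quad\sigma_s=\frac1{8K}\quad\text{for }s<K,
\qquad\qquad
\eps_K=\frac1{16r},\quad\sigma_K=\frac18 .
\]
Starting from $L_1=\lceil\log(8m)\rceil$, define
\[
T_s=\frac{L_s}{\eps_s},\qquad \rho_s=\frac{\sigma_s}{T_s},\qquad L_{s+1}=\Bigl\lceil\log\frac1{\rho_s}\Bigr\rceil .
\]
Every $T_s$ is an integer, and every $L_s$ is at least $2$.

\begin{enumerate}
\item\label{step:coins} Independently place each bidder in at most one group. For each stage $s$, she is placed in $\STAT_s$ with probability $\sigma_s$, and in each of $G_{s,1},\ldots,G_{s,T_s}$ with probability $\rho_s$. With the remaining probability she is \emph{idle}. In addition, for each $s$ choose $\tau_s\in\{1,\ldots,T_s\}$ independently and uniformly.

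\item Set the floor prices $y^1_j=0$ for all items $j$.

\item For each stage $s=1,\ldots,K$:
\begin{enumerate}
\item\label{step:ceiling} For each item $j$, let $\theta^s_j=\max_{i\in\STAT_s}b_{ij}(y^s)$, where the maximum of an empty set is $0$. Let $\beta^s_j=2^{-L_s}\theta^s_j$, and set the initial \emph{surcharge} to $z^{s,1}_j=\beta^s_j$.

\item\label{step:rounds} For each round $t=1,\ldots,T_s$, simulate a fixed price auction with group $G_{s,t}$ and prices $y^s+z^{s,t}$. Then let
\[
z^{s,t+1}_j=\begin{cases}
2z^{s,t}_j&\text{if $j$ was sold in this round,}\\
\max\{\beta^s_j,\ (1-\eps_s)z^{s,t}_j\}&\text{otherwise.}
\end{cases}
\]

\item\label{step:real} Give the bidders of $G_{s,\tau_s}$ the bundles they took in round $\tau_s$, and charge them the payments of that round. We say that these items are \emph{allocated} in stage $s$.

\item Let $y^{s+1}_j=\infty$ if $j$ was allocated, and $y^{s+1}_j=y^s_j+z^{s,\tau_s}_j$ otherwise.
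\end{enumerate}

\item All other bidders get nothing and pay nothing.
\end{enumerate}

A few comments are in order. The rounds of a stage all start with the same set of available items, and they affect each other only through the surcharges. A sale becomes an allocation only if it happens in round $\tau_s$. Step~\ref{step:ceiling} takes the highest bid in a sample as a threshold, a device that is familiar from secretary problems \cite{KP09,DKLRS24}.

Since $T_s\rho_s=\sigma_s$, a bidder is placed in some group with probability $2\sum_s\sigma_s\le\frac12$. Thus she is idle with probability at least $\frac12$. Fix all coins except for the placement of bidder $i$. The \emph{run without $i$} is the run in which she is idle. It is also the run of the same mechanism on the instance from which $i$ is deleted. Wherever $i$ is placed, the actual run agrees with the run without $i$ until her valuation is first used. Comparing the two runs is a technique from \cite{AKS21}.

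\begin{theorem}\label{thm:main}
For hypergraph valuations of rank $r$, the mechanism is universally truthful and runs in polynomial time. Its expected approximation ratio is $O(r\log r+r\log^*m)$.
\end{theorem}

An allocated item has an infinite price in all later stages, so the output is feasible. For truthfulness, fix the coins of Step~\ref{step:coins}. A bidder outside the groups $G_{s,\tau_s}$ gets nothing and pays nothing, whatever she reports. A bidder in $G_{s,\tau_s}$ faces prices that depend only on the reports of others. She receives a bundle that maximizes her reported profit at these prices, so she cannot gain by lying.

The mechanism computes at most one bundle $D_i$ per bidder. There are polynomially many rounds. Every finite price is a sum of at most $K$ terms, each of which is a sum of input weights multiplied by polynomially many factors $2$, $\frac12$, and $1-\eps_s$. Hence the running time is polynomial. We prove the approximation ratio in Sections~\ref{sec:aux} and~\ref{sec:main}.

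\section{Analysis of the Approximation Ratio: Auxiliary Lemmas}\label{sec:aux}

Let $W_s$ be the expected welfare of the bundles allocated in stage $s$. The expected welfare of the mechanism is $\ALG=\sum_sW_s$. We start with the usual way of exploiting a bounded rank (e.g., \cite{FFIILS15}).

\begin{lemma}\label{lem:delete}
Let $v$ be MPH-$r$, and let $B$ be a random set with $\Pr[j\in B]\le\frac1{2r}$ for every item $j$. Then $E[v(X\setminus B)]\ge v(X)/2$ for every fixed bundle $X$.
\end{lemma}
\begin{proof}
Among the hypergraph valuations whose maximum is $v$, take one that attains the value $v(X)$. By the union bound, each of its hyperedges avoids $B$ with probability at least $\frac12$.
\end{proof}

The next two lemmas give the two properties of Section~\ref{sec:intuition} for a single stage.

\begin{lemma}\label{lem:rare}
In every instance, each item is allocated in stage $s$ with probability at most $4\eps_s$.
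\end{lemma}
\begin{proof}
Fix an item $j$, and drop the indices $s$ and $j$ from $z,\theta,\beta,\eps,L$, and $T$. Let $Y$ be the number of rounds of the stage in which $j$ is sold. Call a sale in round $t$ \emph{exceptional} if $z^t\ge\theta$, and let $X$ be the number of exceptional sales.

\begin{claim}\label{claim:exceptional}
$E[X]\le1$.
\end{claim}
\begin{proof}
All prices in the stage are at least $y^s$. By Lemma~\ref{lem:demand}(b), the buyer $i$ in an exceptional sale has $b_{ij}(y^s)>\theta$. Different rounds have different buyers.

Condition on the groups and the indices $\tau$ of the earlier stages, and on the set $N_s=\STAT_s\cup\bigcup_tG_{s,t}$. This fixes $y^s$ and all the bids $b_{ij}(y^s)$. Each bidder of $N_s$ is in $\STAT_s$ independently with probability $\frac12$. Sort $N_s$ by nonincreasing bid. The $k$'th bidder can have a bid above $\theta$ only if none of the first $k$ bidders is in $\STAT_s$. Hence $E[X]\le\sum_{k\ge1}2^{-k}=1$.
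\end{proof}

We now show that
\begin{equation}\label{eq:sales}
Y\le L+1+X+2\eps T .
\end{equation}
If $\theta=0$, then $Y=X$, so assume that $\theta>0$. The surcharge starts below $\theta$, and it does not increase in a round without a sale. A sale that is not exceptional leaves it below $2\theta$, and an exceptional sale doubles it. Therefore $z^{T+1}\le2^{X+1}\theta$. On the other hand, since $1-\eps\ge2^{-2\eps}$ for $\eps\le\frac12$,
\[
z^{T+1}\ \ge\ \beta\cdot2^Y(1-\eps)^T\ \ge\ \theta\cdot2^{Y-L-2\eps T}.
\]
Together these give \eqref{eq:sales}. Using $\eps T=L\ge2$, we get $E[Y]\le3L+2\le4\eps T$. The index $\tau_s$ is uniform and independent of the rounds of stage $s$, so $j$ is allocated with probability $E[Y]/T\le4\eps$.
\end{proof}

\begin{lemma}\label{lem:paid}
$E[z^{s,\tau_s}(M)]\le E[\beta^s(M)]+\dfrac{2W_s}{\eps_s}$.
\end{lemma}
\begin{proof}
Fix an item, and drop the indices as before. Let $I_t$ indicate that the item is sold in round $t$. We always have $z^t\ge\beta$, and
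\[
z^{t+1}-z^t\ \le\ 2I_tz^t-\eps(z^t-\beta).
\]
Indeed, if $I_t=1$, then the left side is $z^t$. If $I_t=0$, then both $\beta$ and $(1-\eps)z^t$ are at most $(1-\eps)z^t+\eps\beta$. Summing over $t$ and using $z^{T+1}\ge\beta=z^1$ gives
\[
\frac1T\sum_{t=1}^Tz^t\ \le\ \beta+\frac2\eps\cdot\frac1T\sum_{t=1}^TI_tz^t .
\]
The sum of $I_tz^t$ over all items is at most the revenue of round $t$, and hence at most its welfare. The lemma follows by summing over the items and taking expectations.
\end{proof}

The last lemma is our version of the thought experiment of \cite{D16}. It says that a stage with low welfare leaves low ceilings for the next stage.

\begin{lemma}\label{lem:leftover}
For every $s<K$ we have $E[\theta^{s+1}(M)]\le rW_s/\rho_s$. Consequently, $E[\beta^{s+1}(M)]\le rW_s$.
\end{lemma}
\begin{proof}
Fix a bidder $i$ and all coins except for her placement. Let $y$ be the vector $y^{s+1}$ in the run without $i$. We compare two placements.

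If $i\in\STAT_{s+1}$, then she does not affect the first $s$ stages, so $y^{s+1}=y$. By Lemma~\ref{lem:demand}(c), her bids sum to at most $r\cdot v_i(D_i(y))$.

With probability $\rho_s$ we have $i\in G_{s,\tau_s}$. Then she faces the prices $y^s+z^{s,\tau_s}$ of the run without $i$, except that the items taken by earlier bidders of her group cost $\infty$. These items are also allocated in the run without $i$, so the prices she faces are at most $y$. By Lemma~\ref{lem:demand}(a), she is allocated a superset of $D_i(y)$. Her expected value in stage $s$ is therefore at least $\rho_s\cdot v_i(D_i(y))$.

Averaging over the fixed coins and summing over $i$, we get
\[
E[\theta^{s+1}(M)]\ \le\ E\Bigl[\sum_{i\in\STAT_{s+1}}\sum_jb_{ij}(y^{s+1})\Bigr]\ \le\ \frac{rW_s}{\rho_s}.
\]
The second part of the lemma holds because $2^{-L_{s+1}}\le\rho_s$.
\end{proof}

\section{Analysis of the Approximation Ratio: The Main Proof}\label{sec:main}

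Define the \emph{final prices} by $\pi=\sum_{s=1}^Kz^{s,\tau_s}$. They are all finite. If item $j$ is still available to a bidder of $G_{K,\tau_K}$, then it costs her exactly $\pi_j$. We distinguish two kinds of instances, according to the expected sum of the final prices.

\subsection{Case I: The Final Prices are High}

Suppose that $E[\pi(M)]\ge\frac3{16}\OPT$. Every bid is at most $\OPT$, so $\beta^1(M)\le m2^{-L_1}\OPT\le\OPT/8$. By Lemmas~\ref{lem:paid} and~\ref{lem:leftover}, and since $\eps_s\ge\frac1{16rK}$ for all $s$,
\[
E[\pi(M)]\ \le\ \frac{\OPT}8+\sum_{s<K}rW_s+\sum_{s\le K}\frac{2W_s}{\eps_s}\ \le\ \frac{\OPT}8+33rK\cdot\ALG .
\]
It follows that
\begin{equation}\label{eq:case1}
\ALG\ \ge\ \frac{\OPT}{528\,rK}.
\end{equation}

\subsection{Case II: The Final Prices are Low}

Suppose that $E[\pi(M)]<\frac3{16}\OPT$. We show that the bidders of the last stage make a large profit. Let $B^{-i}$ be the set of all items allocated in the run without $i$, and let $\pi^{-i}$ be the final prices of that run.

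\begin{claim}\label{claim:profit}
The expected profit of bidder $i$ is at least $\rho_K\bigl(\frac12v_i(O_i)-2E[\pi(O_i)]\bigr)$.
\end{claim}
\begin{proof}
Fix all coins except for the placement of $i$. With probability $\rho_K$ she is in $G_{K,\tau_K}$. In this event every item $j\notin B^{-i}$ is available to her at price $\pi^{-i}_j$. Her profit is then at least
\[
v_i(O_i\setminus B^{-i})-\pi^{-i}(O_i).
\]
In all other events her profit is nonnegative. It remains to average the displayed expression over the fixed coins.

Apply Lemma~\ref{lem:rare} to the instance from which $i$ is deleted. Each item is in $B^{-i}$ with probability at most $4\sum_s\eps_s\le\frac1{2r}$. Lemma~\ref{lem:delete} now gives $E[v_i(O_i\setminus B^{-i})]\ge\frac12v_i(O_i)$.

With probability at least $\frac12$, independently of all other coins, bidder $i$ is idle, and then $\pi=\pi^{-i}$. Prices are nonnegative, so $E[\pi^{-i}(O_i)]\le2E[\pi(O_i)]$.
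\end{proof}

The bundles $O_i$ are disjoint, and $1/\rho_K=128\,rL_K$. Summing the claim over all bidders gives
\begin{equation}\label{eq:case2}
\ALG\ \ge\ \rho_K\Bigl(\frac{\OPT}2-2E[\pi(M)]\Bigr)\ \ge\ \frac{\rho_K\cdot\OPT}8\ =\ \frac{\OPT}{1024\,rL_K}.
\end{equation}

\subsection{Concluding the Proof: Few Candidate Prices Remain}

\begin{claim}\label{claim:L}
$L_K\le17+2\log(rK^2)$.
\end{claim}
\begin{proof}
Let $a=8+\log(rK^2)$. For $s<K$ we have $1/\rho_s=128\,rK^2L_s$, so $L_{s+1}\le a+\log L_s$. Let $x_s$ be the result of applying the logarithm $s$ times to $m$. By the choice of $K$, we have $x_s>1$ for $s<K$, and $x_K\le1$.

We show by induction that $L_s\le2a+x_s$. First, $L_1\le4+x_1$. Next, for $s<K$,
\[
L_{s+1}\ \le\ a+\log(2a+x_s)\ \le\ a+\log(2a+1)+\log x_s\ \le\ 2a+x_{s+1},
\]
where we used $x_s>1$ and $a\ge8$. Thus $L_K\le2a+1$.
\end{proof}

By \eqref{eq:case1}, \eqref{eq:case2}, and Claim~\ref{claim:L}, the approximation ratio is $O(rK+r\log(rK^2))=O(r\log r+r\log^*m)$. This proves Theorem~\ref{thm:main}.

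\section{A Mechanism for MPH-$r$ Bidders}

We now let the valuations be MPH-$r$. A value query returns $v_i(X)$. A demand query returns a profit maximizing bundle, with ties broken in an arbitrary fixed way. An infinite price can be simulated by any price above $v_i(M)$. In a fixed price auction, a bidder now takes the bundle returned by her demand query if its profit is positive, and takes nothing otherwise.

Let $\lambda=\lceil\log\log(16m)\rceil$, $L=2^\lambda$, $P=8r$, and $T=128r^2\lambda$.

\begin{enumerate}
\item Independently place each bidder in $\STAT$ with probability $\frac14$, and in each of $G_1,\ldots,G_T$ with probability $\frac1{4T}$. With the remaining probability $\frac12$ she is idle. Choose $\tau\in\{1,\ldots,T\}$ independently and uniformly.

\item Let $\psi=\max_{i\in\STAT}v_i(M)$ and $\beta=2^{-L}\psi$. For each item $j$, set $h_j=g_j=0$.

\item For each round $t=1,\ldots,T$:
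\begin{enumerate}
\item Let $\ell_j=\min\{L,\ h_j+2^{g_j}\}$ be the \emph{level} of item $j$. Simulate a fixed price auction on all the items, with group $G_t$ and prices $\beta2^{\ell_j}$.
\item For each item $j$ that was sold, set $h_j=\ell_j$ and increase $g_j$ by $1$.
\item If $t$ is a multiple of $P$, decrease every positive $g_j$ by $1$.
\end{enumerate}

\item Output the bundles and payments of round $\tau$.
\end{enumerate}

Thus $h_j$ is the highest level at which $j$ has been sold, and $2^{g_j}$ is a step size. The step doubles after every sale, as in unbounded search \cite{BY76}, but it is halved only once in $P$ rounds. Let $R_j=\beta2^{h_j}$, with $h_j$ taken at the end of round $T$.

\begin{theorem}\label{thm:mph}
For MPH-$r$ valuations, this mechanism is universally truthful and makes $O(n)$ value and demand queries. Its expected approximation ratio is $O(r^2\log\log m)$.
\end{theorem}

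Truthfulness follows as in Section~\ref{sec:mechanism}, and each bidder answers a constant number of queries. For the approximation ratio, we show that an item is rarely sold and is rarely priced far above its last sale.

\begin{lemma}\label{lem:mph-rare}
The expected number of rounds in which item $j$ is sold is at most $T/P+\lambda+1$.
\end{lemma}
\begin{proof}
Let $X$ be the number of sales of $j$ at level $L$. The price in such a sale is $\psi$, so the buyer has $v_i(M)>\psi$. Given the set of bidders who are not idle, each of them is in $\STAT$ independently with probability $\frac12$. Sorting them by $v_i(M)$ and arguing as in Claim~\ref{claim:exceptional} gives $E[X]\le1$.

A sale at a level below $L$ has $2^{g_j}<L$, so it leaves $g_j\le\lambda$. Hence $g_j\le\lambda+X$ at all times. The number of sales equals the final value of $g_j$ plus the number of times it was decreased. It is decreased at most $T/P$ times.
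\end{proof}

\begin{lemma}\label{lem:overshoot}
In every run, the price of item $j$ exceeds $2R_j$ in at most $2P\lambda$ rounds.
\end{lemma}
\begin{proof}
Drop the index $j$, and let $x$ be the final value of $h$ plus $2$. Call a round \emph{bad} if its level is at least $x$. Every round whose price exceeds $2R_j$ is bad. If $x>L$, then no round is bad, so assume that $x\le L$.

At the start of a round, let $\gamma=\lceil\log(x-h)\rceil$. Since $h$ never decreases, $\gamma$ never increases and lies in $\{1,\ldots,\lambda\}$. The round is bad if and only if $g\ge\gamma$. The item is not sold in a bad round, since that would make $h\geq x$.

Divide the rounds into \emph{phases}, which are the maximal intervals on which $\gamma$ is constant. A sale with $g=\gamma-1$ reduces $x-h$ to at most $2^{\gamma-1}$, so it ends the phase. A sale with $g\le\gamma-2$ leaves $g<\gamma$. Therefore the bad rounds of a phase form a prefix of that phase. There are no sales in this prefix, and $g$ drops once in every $P$ of its rounds. Hence a phase that starts with $g=g_0\ge\gamma$ has at most $P(g_0-\gamma+1)$ bad rounds, and a phase that starts with $g_0<\gamma$ has none.

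The first phase starts with $g_0=0$ and has no bad rounds. Consider a later phase, and let $\gamma'>\gamma$ be the value in the previous phase. That phase ended with a sale, which occurred in a round that was not bad. Thus $g_0\le\gamma'$, and the number of bad rounds in the current phase is at most
\[
P(\gamma'-\gamma+1)\le2P(\gamma'-\gamma).
\]
The sum of these bounds over all phases is at most $2P\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mph}]
Let $U$ be the expected total welfare of all $T$ simulated auctions. The expected welfare of the mechanism is $U/T$.

Fix a bidder $i$ and consider the run without $i$. Let $R^{-i}$ be the vector $R$ of this run. Let $B_t$ be the set of items $j$ that, in round $t$ of this run, are sold or have a price above $2R^{-i}_j$. Let $t$ be uniform and independent of the run. By Lemmas~\ref{lem:mph-rare} and~\ref{lem:overshoot}, applied to the instance from which $i$ is deleted,
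\[
\Pr[j\in B_t]\ \le\ \frac1P+\frac{\lambda+1}T+\frac{2P\lambda}T\ \le\ \frac1{8r}+\frac1{64r}+\frac1{8r}\ \le\ \frac1{2r}.
\]

With probability $\frac14$, bidder $i$ is placed in some group $G_t$, and then $t$ is uniform and independent of the run without her. She can buy $O_i\setminus B_t$ for at most $2R^{-i}(O_i)$. Since she is idle with probability $\frac12$, we have $E[R^{-i}(O_i)]\le2E[R(O_i)]$. By Lemma~\ref{lem:delete}, her expected profit in the simulated auctions is at least $\frac14\bigl(\frac12v_i(O_i)-4E[R(O_i)]\bigr)$. Summing over the bidders,
\[
U\ \ge\ \frac{\OPT}8-E[R(M)].
\]

If item $j$ is never sold, then $R_j=\beta$. Otherwise $R_j$ is the price paid in its last sale. Since $m\beta\le\psi/16\le\OPT/16$, we get $E[R(M)]\le\OPT/16+U$. Hence $U\ge\OPT/32$, and the approximation ratio is at most $32T=4096\,r^2\lambda$.
\end{proof}

A \emph{multi-minded} bidder lists bundles together with their values. Her value for $X$ is the largest value of a listed bundle that is contained in $X$. If every listed bundle has at most $d$ items, then her valuation is MPH-$d$, and both kinds of queries can be answered by scanning the list. For $d=o(\log m/\log\log m)$ we thus improve the ratio $O(d\log m)$ of \cite{KV12}.

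\begin{corollary}
For multi-minded bidders whose bundles have size at most $d$, there is a polynomial time universally truthful mechanism with an expected approximation ratio of $O(d^2\log\log m)$.
\end{corollary}

\appendix

\section{Missing Proofs}

\subsubsection*{Proof of Lemma~\ref{lem:demand}}

Write $v=v_i$ and $w=w_i$. For each hyperedge $e$, the indicator of $e\subseteq X$ is a supermodular function of $X$, so $v$ is supermodular. Let $p\le p'$, let $X$ maximize the profit at $p$, and let $Y$ maximize the profit at $p'$. Then
\[
v(Y)-v(X\cap Y)\ \le\ v(X\cup Y)-v(X)\ \le\ p(Y\setminus X)\ \le\ p'(Y\setminus X).
\]
Here the first inequality is supermodularity and the second is the optimality of $X$. All prices involved are finite, since a profit maximizing bundle contains no item of infinite price. It follows that $X\cap Y$ also maximizes the profit at $p'$.

Taking $p=p'$ shows that the profit maximizing bundles are closed under intersection, so $D_i(p)$ exists. Taking $X=D_i(p)$ and $Y=D_i(p')$ gives (a).

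For (b), let $j\in Y=D_i(p')$. By minimality, removing $j$ from $Y$ strictly lowers the profit. Therefore
\[
p'_j\ <\ v(Y)-v(Y\setminus\{j\})\ =\ b_{ij}(p')\ \le\ b_{ij}(p),
\]
where the last inequality uses (a). Part (c) holds because each hyperedge inside $D_i(p)$ is counted in at most $r$ bids.

To compute $D_i(p)$, build a network with a node for each hyperedge and a node for each item. The source has an arc of capacity $w(e)$ to each hyperedge $e$. Each hyperedge has arcs of infinite capacity to its items. Each item $j$ has an arc of capacity $p_j$ to the sink. Among the cuts whose source side contains exactly the item set $X$, the smallest capacity is $v(M)-v(X)+p(X)$. Hence $D_i(p)$ is the set of items on the smallest source side of a minimum cut, which one maximum flow computation finds. \qed

\end{document}
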